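\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bP}{\overline{\Psi}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Locally periodic transport]{Homogenization of locally periodic incompressible transport in the plane}
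\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider transport by an incompressible field $a(x,x/\eps)$ that is periodic in the fast variable. In the plane we identify the two-scale limit without any assumption on the kernel of the cell problem, which is free to change with $x$. The structural hypothesis concerns only the mean velocity, and it holds for every real-analytic field. The effective equation is explicit. It involves a porosity when the mean flow is nonresonant, and an effective Hamiltonian when it is resonant. The result is optimal in regularity and in dimension. All planar fields of a Denjoy--Carleman class homogenize if and only if the class is quasi-analytic. In dimension three there is a trigonometric polynomial field for which the solutions issued from a smooth, non-oscillating datum have no weak limit.
\end{abstract}

\maketitle

\section{Introduction}
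\label{intro}

A scalar carried by an incompressible flow with a fine periodic structure satisfies
\begin{equation}
\label{transport}
\begin{aligned}
\del_t u_\eps+a_\eps\cdot\nabla_x u_\eps&=0,\\
u_\eps(0,x)&=U^0\big(x,\tfrac{x}{\eps}\big).
\end{aligned}
\end{equation}
The basic model is a locally periodic field
\begin{equation}
\label{exact}
a_\eps(x)=a\big(x,\tfrac{x}{\eps}\big),\qquad \dv_x a=\dv_v a=0,\qquad (x,v)\in\R^d\times\T^d .
\end{equation}
The oscillations of $u_\eps$ are recorded by its two-scale limit $f(t,x,v)$ \cite{Nguetseng,Allaire}, which is also the weak limit of the kinetic functions $u_\eps\,\delta_p(v-x/\eps)$ of Jabin and Tzavaras \cite{JT}. Here $\delta_p$ is the periodic delta function. Every limit point satisfies $f(t,x,\cdot)\in K_x$, where
\begin{equation}
\label{kernel}
K_x=\big\{g\in L^2(\T^d)\ \big|\ \dv_v\big(a(x,\cdot)\,g\big)=0\big\}
\end{equation}
is the kernel of the cell problem. The question is whether the limit point is unique and, if so, which equation determines it.

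The purely periodic case $a=a(v)$ is understood, following work of Brenier \cite{Brenier}, E \cite{E} and Hou and Xin \cite{HX}; see also Tassa \cite{Tassa}. In the form given in \cite[Thm 3.1]{JT}, the answer is
\begin{equation}
\label{periodic}
\del_t f+(Pa)\cdot\nabla_x f=0,\qquad f(0)=PU^0,
\end{equation}
where $P$ is the orthogonal projection on the kernel. When $a$ depends on $x$, so does $P$, and it no longer commutes with $\nabla_x$. In \cite[Sec.~4.2]{JT} equation \eqref{periodic} is obtained formally under the hypothesis that $K_x$ is independent of $x$. A planar example in \cite[Sec.~3.2]{JT} shows that otherwise $f$ may depend on the subsequence. The later results known to us concern purely periodic fields, possibly compressible \cite{Peirone,BH}, or fields that admit suitable rectifying coordinates \cite{Briane}; a recent account is in \cite{LLM}. The characteristics form a slow-fast system. However, the averaging theorems for such systems \cite{Anosov,Neishtadt} require ergodicity on the level sets of regular first integrals, or nondegenerate saddles. They also average over the initial fast variable, whereas here $v=x/\eps$ is tied to $x$.

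We show that in the plane the hypothesis on the kernel can be removed. It is replaced by a condition on the mean velocity $\bar a(x)=\int_{\T^2}a(x,v)\,dv$ alone:
\begin{equation}
\label{hmf}
\begin{gathered}
\text{for each $m\in\Z^2$, the function $m\cdot\bar a$ vanishes}\\
\text{either identically or only on a null set.}
\end{gathered}
\tag{h$_{mf}$}
\end{equation}
This holds whenever $\bar a$ is real-analytic. For any $\bar a$, it holds after the addition of almost any constant vector. The cell flow may have vortices, degenerate critical points and counter-propagating channels, and these may appear and disappear as $x$ varies.

Under \eqref{hmf} the whole family $u_\eps$ has a two-scale limit (Theorem \ref{main}). The part of the scalar that starts on bounded orbits of the cell flow does not move. If $\bar a$ has irrational direction almost everywhere, the rest is described by a single function $w(t,x)$, and
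\begin{equation}
\label{intro5}
\theta(x)\,\del_t w+\bar a(x)\cdot\nabla_x w=0,
\end{equation}
where $\theta(x)$ is the area occupied by the unbounded orbits. Otherwise $\bar a$ is zero or has a fixed rational direction. The unbounded orbits are then periodic channels, labelled by an action $s$. In coordinates where the channels are horizontal,
\begin{equation}
\label{intro6}
\del_t w+\del_s\bP\,\del_{x_1}w-\del_{x_1}\bP\,\del_s w=0
\end{equation}
for a Lipschitz effective Hamiltonian $\bP(x,s)$. When a channel closes, its content continues along a level curve of $\bP$, and may be reflected. The planar case of \cite[Thm 3.1]{JT} is the case where $a$ does not depend on $x$.

Neither the regularity class nor the dimension can be improved. In every Denjoy--Carleman class that is not quasi-analytic there is a planar field that does not homogenize. In every dimension $d\ge3$ there is such a field which is a trigonometric polynomial (Theorem \ref{counter}). In these examples the datum does not oscillate and even the weak limit of $u_\eps$ fails to exist. In the example of \cite{JT} the weak limit does exist. We do not claim that \eqref{hmf} is necessary for an individual field, and we do not classify the limit points when it fails.

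Several ingredients come from elsewhere. The splitting of an area-preserving flow on $\T^2$ into traps and one ergodic component is due to Arnold \cite{Arnold}; see also \cite{DK}. We need it without Morse assumptions, and include a proof. The function $\bP$ is a version of Viterbo's symplectic homogenization \cite{Viterbo} in one degree of freedom, which Monzner and Zapolsky \cite{MZ} described through areas of level curves. The convergence in \cite{Viterbo} is in a symplectic metric, and we do not use it. The reduction of planar transport to one-dimensional problems on level curves follows Alberti, Bianchini and Crippa \cite{ABC2}, and we use their structure theorem \cite{ABC1}.

The paper is organized as follows. Section \ref{cell} contains the hypotheses, a family of local conservation laws, and the construction of the effective streamlines. The main theorem is stated and proved in Section \ref{homog}. Section \ref{limits} gives the counterexamples, and proves \eqref{periodic} in all dimensions when $K_x$ is almost everywhere the same. Two lemmas on the cell flow are proved in the appendices.

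\section{The cell problem and its first integrals}
\label{cell}

\subsection{Hypotheses}
Let $d=2$ and $\nabla^\perp=(\del_2,-\del_1)$. We allow more general fields than \eqref{exact}. Let
$$
a(x,v)=\nabla^\perp\psi_0(x)+\nabla_v^\perp\psi(x,v),\qquad
\psi_0\in C^2(\R^2),\quad \psi,\ \nabla_v\psi\in C^1(\R^2\times\T^2),
$$
so that $\bar a=\nabla^\perp\psi_0$. We assume that $a_\eps=\nabla^\perp H_\eps$ with $H_\eps\in C^2(\R^2)$, that $|a_\eps|\le M$, and that, locally uniformly in $x$,
\begin{equation}
\label{hvf}
H_\eps=\psi_0(x)+\eps\,\psi\big(x,\tfrac x\eps\big)+o(\eps),\qquad
a_\eps=a\big(x,\tfrac x\eps\big)+o(1).
\tag{h$_{vf}$}
\end{equation}
In particular $|a|\le M$.

The stream function $H_\eps=\psi_0+\eps\psi(x,x/\eps)$ is of this type when $\psi\in C^2$ and the first derivatives of $\psi_0$, $\psi$ are bounded. So is every bounded $C^1$ field \eqref{exact}. To see this, take $\psi$ of zero mean in $v$ and set $r_\eps=\eps^{-1}(\psi_0-H_\eps)+\psi(x,x/\eps)$, normalizing $H_\eps$ by $r_\eps(0)=0$. Then $\nabla r_\eps=(\nabla_x\psi)(x,x/\eps)$ is locally bounded and tends weakly to zero. Hence $r_\eps\to0$ locally uniformly.

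A stagnant region of positive measure can be set in motion by the error term in \eqref{hvf}. With $\cZ=\{(x,v)\,|\,a(x,v)=0\}$, we therefore assume that
\begin{equation}
\label{hst}
\begin{gathered}
\text{either $\cZ$ is a null set, or $a_\eps=a(x,\tfrac x\eps)$ and}\\
\text{$a$ is of class $C^2$ or independent of $x$.}
\end{gathered}
\tag{h$_{st}$}
\end{equation}
Thus every bounded $C^2$ field \eqref{exact} satisfies both \eqref{hvf} and \eqref{hst}.

The data $U^0$ belong to $L^2(\R^2;C(\T^2))$. We say that $u_\eps$ two-scale converges to $f$ if
$$
\int_0^\infty\!\!\int u_\eps\,\phi\big(t,x,\tfrac x\eps\big)\,dx\,dt\to\int_0^\infty\!\!\iint f\phi\,dv\,dx\,dt
$$
for every continuous $\phi$ of compact support. The $L^2$ norm of $u_\eps$ is conserved, so such limits exist along subsequences \cite{Nguetseng,Allaire}. Testing \eqref{transport} with $\eps\phi(t,x,x/\eps)$ gives $f(t,x,\cdot)\in K_x$ for a.e. $(t,x)$.

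\subsection{Orbits of the cell flow}
For fixed $x$, the cell flow $\dot Y=a(x,Y)$ on $\R^2$ preserves area and the $C^2$ function
$$
\Psi_x(y)=\nabla\psi_0(x)\cdot y+\psi(x,y).
$$
The space $K_x$ consists of the periodic functions invariant under this flow. By the mean ergodic theorem, the projection $P=P_x$ is the time average along it.

Let $\cT_x\subset\T^2$ be the set of points whose orbit in $\R^2$ is closed and not a point; these orbits are the \emph{traps}. Let $\cO_x$ be the set of points whose orbit in $\R^2$ is unbounded, and put $\theta(x)=|\cO_x|$. We write $\cT,\cO\subset\R^2\times\T^2$ for the sets with these sections. By Sard's theorem and the coarea formula, almost every $y$ with $a(x,y)\ne0$ lies on a regular level of $\Psi_x$. Hence $\cZ$, $\cT$, $\cO$ partition $\R^2\times\T^2$ up to a null set. The time average of the velocity vanishes on a bounded orbit, so
\begin{equation}
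\label{Pa}
Pa=0\ \text{ outside }\cO,\qquad \int_{\cO_x}a\,dv=\bar a(x),\qquad |\bar a|\le M\theta .
\end{equation}
The following lemma is proved in Appendix II.

\begin{lemma}
\label{ergodic}
If $k\cdot\nabla\psi_0(x)\ne0$ for all $k\in\Z^2\setminus\{0\}$, then every bounded $g\in K_x$ is a.e. constant on $\cO_x$.
\end{lemma}

\subsection{Local conservation laws}
Call a primitive vector $k\in\Z^2$ \emph{resonant} if $k\cdot\nabla\psi_0\equiv0$. Let $\Lambda=\{0\}$, or $\Lambda=\Z k$ with $k$ resonant. Then $\Psi_x$ is defined on $\Sigma=\R^2/\Lambda$. Functions on $\T^2$ are regarded as periodic functions on $\Sigma$.

\begin{lemma}
\label{local}
Let $Q\subset\R^2$ be open, $I\subset\R$ an open interval, and $C\subset\Sigma$ a compact set such that $\Psi_x(y)\notin I$ for $x\in Q$, $y\in C$. Let $D$ be a bounded function of compact support on $\Sigma$ which is locally constant outside $C$. For $g\in C^1_c(I)$ set $\Theta(x,y)=g(\Psi_x(y))D(y)$. Then every two-scale limit point $f$ satisfies
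\begin{equation}
\label{loclaw}
\del_t\int_\Sigma f\,\Theta\,dy+\dv_x\int_\Sigma (Pa)\,f\,\Theta\,dy=0\qquad\text{in }(0,\infty)\times Q,
\end{equation}
with initial value $\int_\Sigma (PU^0)\,\Theta\,dy$, in the sense of distributions.
\end{lemma}

\begin{proof}
Set
$$
\Theta_\eps(x)=\sum_{n\in\Z^2/\Lambda}g\Big(\frac{H_\eps(x)-\psi_0(\eps n)}{\eps}\Big)\,D\Big(\frac x\eps-n\Big).
$$
This is well defined because $\psi_0$ is invariant under $\eps\Lambda$. The number of nonzero terms is bounded independently of $x$ and $\eps$. If $x$ and $y=x/\eps-n$ stay in bounded sets, \eqref{hvf} and Taylor's formula give
$$
\frac{H_\eps(x)-\psi_0(\eps n)}{\eps}=\Psi_x(y)+o(1)
$$
uniformly. Fix a compact subset of $Q$. There, for small $\eps$, the factor $g$ vanishes near the points where $D$ jumps. Thus $\Theta_\eps$ is $C^1$ and is locally a function of $H_\eps$, so $a_\eps\cdot\nabla\Theta_\eps=0$. Moreover $\Theta_\eps(x)-\sum_n\Theta(x,x/\eps-n)\to0$ uniformly.

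Test \eqref{transport} with $\varphi(t,x)\Theta_\eps(x)$ and pass to the limit. This gives \eqref{loclaw} with $a$, $U^0$ in place of $Pa$, $PU^0$. The projections may be inserted because $f$ and $\Theta$ are invariant under the cell flow.
\end{proof}

\subsection{The effective Hamiltonian}
\label{effham}
Let $k$ be resonant. After a change of variables in $SL_2(\Z)$, acting on both $x$ and $v$, we may assume $k=e_1$. Then $\psi_0=\psi_0(x_2)$, and $\Psi_x=\psi_0'(x_2)y_2+\psi(x,y)$ is a function on the cylinder $\Sigma=\T\times\R$.

A \emph{channel} at $x$ is a closed orbit of the cell flow that winds around $\Sigma$. It has a level $h$, a period $T$, a direction $\sigma=\int_0^Ta_1\,dt=\pm1$, and an action $s=\oint y_2\,dy_1$. The last integral is taken with the orientation of $e_1$. Along a channel,
\begin{equation}
\label{chan}
Pa=(\sigma/T,0),\qquad MT\ge1 .
\end{equation}
A channel at $x$ is determined by its action. Let $\cG$ be the set of $(x,s)$ such that there is a channel at $x$ of action $s$, and let $\Omega$ be its projection on the $x$ plane. Both sets are open, by the implicit function theorem.

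If $x\in\Omega$, the integer vertical translates of one channel confine all other orbits. Hence every component of a regular level of $\Psi_x$ in $\Sigma$ is a circle, and so is either a trap or a channel.

The actions of the channels leave gaps, which we fill as follows. A \emph{separator} is a compact connected set $S\subset\Sigma$ such that the lower and upper ends of $\Sigma$ lie in different components $L(S)$, $U(S)$ of $\Sigma\setminus S$. Put
$$
s_-(S)=\int_\Sigma\big(\one_{L(S)}-\one_{\{y_2<0\}}\big)dy,\qquad
s_+(S)=\int_\Sigma\big(\one_{\{y_2>0\}}-\one_{U(S)}\big)dy .
$$
For a channel, both numbers equal the action. Let $\cS(s)$ be the family of separators with $s_-(S)\le s\le s_+(S)$, and define
\begin{equation}
\label{defH}
\bP(x,s)=\inf_{S\in\cS(s)}\ \max_S\Psi_x .
\end{equation}
The properties of $\bP$ that we need are proved in Appendix I.

\begin{lemma}
\label{ham}
\begin{enumerate}[(a)]
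\item If $S,S'$ are disjoint separators, then either $S'\subset U(S)$ and $s_+(S)<s_-(S')$, or $S'\subset L(S)$ and $s_+(S')<s_-(S)$.
\item For fixed $x_2$, the function $\bP$ is Lipschitz on $J\times\R$ for every bounded interval $J$ of values of $x_1$. Also $\bP(x,s+1)=\bP(x,s)+\psi_0'(x_2)$.
\item On $\cG$, the function $\bP$ is $C^1$, it equals the level of the channel, and $\del_s\bP=\sigma/T$.
\item Let $x\in\Omega$. If $h$ is a regular value of $\Psi_x$ and $\bP(x,s)=h$, then $(x,s)\in\cG$. For any $h$, if $\bP(x,s)\ne h$, then some $S\in\cS(s)$ does not meet $\{\Psi_x=h\}$.
\item The function $\bP(x,\cdot)$ is nonconstant if $x\in\Omega$. It is constant if $x$ is an endpoint of a component of a horizontal section of $\Omega$.
\end{enumerate}
\end{lemma}

\subsection{Effective streamlines}
\label{stream}
Fix $x_2$, write $z=x_1$, and omit $x_2$ from the notation. Let $J$ be a component of $\{z\,|\,(z,x_2)\in\Omega\}$, and for $h\in\R$ let
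$$
E=\{(z,s)\in J\times\R\ |\ \bP(z,s)=h\}.
$$
The components of $E\cap\cG$ are $C^1$ graphs over the $z$ axis, and are relatively open in $E$. We call them \emph{strands}. On each strand $\sigma$ is constant and defines a direction of motion. Let $\mu$ and $\nu$ be the measures on $E$ that are carried by the strands and given there by
$$
d\mu=T\,dz,\qquad d\nu=\sigma\,dz .
$$
Thus $\mu$ measures travel time, and $|\nu|\le M\mu$ by \eqref{chan}.

Let $w$ and $w^0$ be bounded Borel functions on $(0,\infty)\times E$ and on $E$. We call the pair \emph{balanced} if, for all rationals $s_1<s_2$,
\begin{equation}
\label{balance}
\del_t\sum_{s_1<s<s_2}Tw+\del_z\sum_{s_1<s<s_2}\sigma w=0,\qquad\text{with initial value }\sum_{s_1<s<s_2}Tw^0,
\end{equation}
in the sense of distributions on the open set of $z\in J$ where $\bP(z,s_1)\ne h\neq\bP(z,s_2)$. The sums run over the $s$ with $(z,s)\in E\cap\cG$.

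These laws involve only sums over several channels. The next result shows that they nevertheless determine $w$.

\begin{proposition}
\label{curves}
For every $x_2$ and $J$, and almost every $h$, the following holds.
\begin{enumerate}[(a)]
\item The strands lie on countably many disjoint simple curves $\Gamma\subset E$, the \emph{effective streamlines}. Each $\Gamma$ has an orientation that agrees with the direction of motion on all its strands. The oriented $\mu$-length $\tau$ maps $\Gamma$ onto $\R$ or onto a circle.
\item If $(w,w^0)$ is balanced, then $w(t,\tau)=w^0(\tau-t)$ a.e. on each $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are four steps.

\medskip
{\em Step 1: The curves.}
By Lemma \ref{ham}(c), the integral in $h$ of $\mu(B)$ is the area of $B\cap\cG$. We discard a null set of $h$ so that three conditions hold: $\mu$ is locally finite; $h$ is a regular value of $\Psi_{(z,x_2)}$ for a.e. $z\in J$; and $h$ differs from the constant values of $\bP$ at the finite endpoints of $J$. By Lemma \ref{ham}(d), the set $E\setminus\cG$ then projects to a null set of $z$. Consequently
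\begin{equation}
\label{speed}
\operatorname{osc}_\alpha z\le M\mu(\alpha)\qquad\text{for every arc }\alpha\subset E .
\end{equation}

We use the following part of \cite[Thm 2.5]{ABC1}. \emph{If $F:\R^2\to\R$ is Lipschitz with compact support, then for a.e. $h$ every connected component of $\{F=h\}$ is a point or a simple closed curve.}

Exhaust $J\times\R$ by bounded open rectangles $B_n$ with $\overline{B_n}\subset B_{n+1}$. Apply the theorem to compactly supported Lipschitz extensions of $\bP|_{B_n}$, and discard another null set of $h$. Each component of $E\cap B_n$ is then a point, a simple closed curve, or an open arc with both ends on $\del B_n$. The components through a given point of a strand increase with $n$. Their union $\Gamma$ is either a simple closed curve, or a simple open curve neither end of which stays in a compact subset of $J\times\R$. These curves are disjoint or equal, and they contain the countably many strands.

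\medskip
{\em Step 2: Test functions on one curve.}
Let $(w,w^0)$ be balanced and $\zeta\in C^1_c([0,\infty))$. We claim that
\begin{equation}
\label{weakE}
\int_0^\infty\!\!\int_E w\,\big(\zeta'\eta\,d\mu+\zeta\,\del_z\eta\,d\nu\big)\,dt+\zeta(0)\int_E w^0\eta\,d\mu=0
\end{equation}
for every $\eta\in C^1_c(J\times\R)$ such that $\del_s\eta=0$ in a neighborhood of $E$.

Fix $z_0\in J$. By Lemma \ref{ham}(b),(e), the section $E_{z_0}$ contains no half-line. So a compact piece of $E_{z_0}$, containing all the part that meets the support of $\eta$, can be covered by finitely many disjoint intervals $(s_i,s_i')$ with two properties. Their endpoints are rational and not in $E_{z_0}$, and $\del_s\eta=0$ near $\{z_0\}\times[s_i,s_i']$. The same intervals work for all $z$ near $z_0$. For such $z$ we have $\eta=\sum_i\eta_i(z)\one_{(s_i,s_i')}(s)$ on $E$, and likewise for $\del_z\eta$. Now \eqref{weakE} follows from \eqref{balance} and a partition of unity in $z$.

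Next let $\eta$ be a continuous function of compact support on one curve $\Gamma$, extended by zero to $E$. Suppose there are finitely many open arcs $\beta_i$, with disjoint closures contained in strands, such that $\eta$ is a $C^1$ function of $z$ on each $\beta_i$, and $\eta$ is locally constant on $\Gamma$ outside a compact subset of $\bigcup\beta_i$. We claim that \eqref{weakE} still holds, with $\del_z\eta=0$ off the $\beta_i$.

The set $E'=E\setminus\bigcup\beta_i$ is closed in $J\times\R$. On $E'$, the function $\eta$ equals a constant $c_l$ on each of finitely many compact connected pieces $\alpha_l$ of $\Gamma\cap E'$, and vanishes elsewhere. By Step 1, for large $n$ each $\alpha_l$ is a connected component of $E'\cap B_n$. In a locally compact metric space, a compact component is the intersection of a decreasing sequence of compact open sets. Choose such sets $F_{l,j}\downarrow\alpha_l$ in $E'\cap B_n$. For large $j$ they are disjoint, and $F_{l,j}$ contains no endpoint of a $\beta_i$ other than those in $\alpha_l$.

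Define $\eta_j=\sum_lc_l\one_{F_{l,j}}$ on $E'$, and $\eta_j=\eta$ on the $\beta_i$. Extend $\eta_j$ to a neighborhood of $E$, as a locally constant function near $E'$ and as a function of $z$ near the $\beta_i$. Then cut it off away from $E$. The first claim applies to $\eta_j$. On $E$ we have $\del_z\eta_j=\del_z\eta$ and $\eta_j\to\eta$ boundedly, with supports in a fixed compact set. This proves the second claim.

\medskip
{\em Step 3: Orientation and travel time.}
The pair $w=w^0=1$ is balanced. Indeed, for a.e. $z$ the zeros of $\bP(z,\cdot)-h$ are simple, so
$$
2\sum_{s_1<s<s_2}\sigma=\sgn\big(\bP(z,s_2)-h\big)-\sgn\big(\bP(z,s_1)-h\big).
$$
The right side is locally constant on the set considered in \eqref{balance}. Hence $\int\del_z\eta\,d\nu=0$ for all the test functions of Step 2.

Take two small arcs $\beta_1,\beta_2$ on strands of $\Gamma$. Let $\eta$ equal $1$ on an arc $\alpha$ between them, and decrease to $0$ along each $\beta_i$. The contribution of $\beta_i$ to $\int\del_z\eta\,d\nu$ is $1$ if the motion on $\beta_i$ points towards $\alpha$, and $-1$ otherwise. The two contributions cancel, so the two directions of motion define the same orientation of $\Gamma$.

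The oriented $\mu$-length $\tau$ is continuous and nondecreasing along $\Gamma$. If $\Gamma$ is closed, it takes values in a circle. Suppose that $\Gamma$ is open and that one of its ends has finite $\mu$-length. By \eqref{speed}, $z$ has a finite limit $z_\infty$ along that end.

If $z_\infty$ is an endpoint of $J$, then $h$ is the constant value of $\bP(z_\infty,\cdot)$, by Lemma \ref{ham}(b),(e). This was excluded. If $z_\infty\in J$, then $s$ is unbounded along the end. Hence $\bP(z_\infty,\cdot)$ has arbitrarily small oscillation on suitable intervals of length $2$. By Lemma \ref{ham}(b) it is then constant, contrary to Lemma \ref{ham}(e). So $\tau$ maps $\Gamma$ onto $\R$, and (a) is proved.

\medskip
{\em Step 4: Conclusion.}
The map $\tau$ sends $\mu|_\Gamma$ to Lebesgue measure. It sends the strands of $\Gamma$ bijectively onto an open set $O$ of full measure. Let $\chi\in C^1_c$ be such that $\chi'$ has compact support in $O$. Then $\eta=\chi\circ\tau$ is admissible in Step 2, and $\del_z\eta\,d\nu=\chi'(\tau)\,d\mu$. Therefore
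$$
\int_0^\infty\!\!\int w\,(\zeta'\chi+\zeta\chi')\,d\tau\,dt+\zeta(0)\int w^0\chi\,d\tau=0 .
$$
Such functions $\chi$ are dense in $W^{1,1}$, and $w$ is bounded. So $w$ is a weak solution of $\del_tw+\del_\tau w=0$ with datum $w^0$, which gives (b).
\end{proof}

\section{Homogenization in the plane}
\label{homog}

In terms of the stream function, \eqref{hmf} says that for each $k\in\Z^2$ the function $k\cdot\nabla\psi_0$ vanishes identically or only on a null set. There are then three possibilities:
\begin{itemize}
\item no vector is resonant;
\item exactly one pair $\pm k$ is resonant, and $\nabla\psi_0\ne0$ a.e.;
\item $\psi_0$ is constant, and every primitive vector is resonant.
\end{itemize}

\begin{theorem}
\label{main}
Assume \eqref{hvf}, \eqref{hst} and \eqref{hmf}, and let $U^0\in L^2(\R^2;C(\T^2))$. Then the whole family of solutions of \eqref{transport} two-scale converges as $\eps\to0$. In particular $u_\eps\rightharpoonup\int_{\T^2}f\,dv$. The limit $f$ is determined as follows.
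\begin{enumerate}[(i)]
\item Outside $\cO$, we have $f=PU^0$ for a.e. $t$.
\item Suppose no vector is resonant. Then $f=w(t,x)$ on $\cO$, where $w$ is the unique solution, with $\theta w^2$ locally integrable, of
\begin{equation}
\label{eff1}
\del_t(\theta w)+\dv(\bar a\,w)=0,\qquad \theta w|_{t=0}=\int_{\cO_x}U^0\,dv .
\end{equation}
\item Suppose some vector is resonant. Up to a null set, $\cO$ is the union of the channels of the resonant directions. For each such direction, in the coordinates of Section \ref{effham}, let $w(t,x,s)$ and $w^0(x,s)$ be the values of $f$ and $PU^0$ on the channel of action $s$. Then, for a.e. $(x_2,h)$,
\begin{equation}
\label{eff2}
w(t,\tau)=w^0(\tau-t)\qquad\text{on every effective streamline.}
\end{equation}
\end{enumerate}
If $U^0=PU^0$, for instance if $U^0$ does not depend on $v$, the convergence is strong: for every $t_0>0$,
$$
\|u_\eps\|_{L^2((0,t_0)\times\R^2)}\to\|f\|_{L^2((0,t_0)\times\R^2\times\T^2)} .
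$$
\end{theorem}

Inside $\cG$, formula \eqref{eff2} is equation \eqref{intro6} solved by characteristics. It also supplies the transmission condition: the part of a level curve of $\bP$ outside $\cG$ is crossed in zero time.

\begin{proof}
In Steps 1--4 we take $U^0\in C_c(\R^2\times\T^2)$, so that $u_\eps$ is uniformly bounded. Let $f$ be any two-scale limit point. We show that $f$ satisfies (i)--(iii) and that these properties determine it.

\medskip
{\em Step 1: Stagnation points.}
We show that $f=U^0=PU^0$ a.e. on $\cZ$. By \eqref{hst} we may assume that $a_\eps=a(x,x/\eps)$. For $v\in[0,1)^2$ put $x_\eps=\eps(\lfloor x/\eps\rfloor+v)$. The two-scale limit is the weak limit of the unfolded functions $(t,x,v)\mapsto u_\eps(t,x_\eps)$; see \cite{CDG}. So it suffices to prove that $u_\eps(t,x_\eps)\to U^0(x,v)$ for a.e. $\xi_0=(x,v)\in\cZ$.

If $a$ is independent of $x$, then $x_\eps$ is a rest point, and this is clear. If $a\in C^2$, its first and second derivatives vanish at almost every $\xi_0\in\cZ$. At such a point $|a(\xi)|=o(|\xi-\xi_0|^2)$. Let $X$ be the characteristic through $x_\eps$, and put $\xi=(X,X/\eps)\in\R^2\times\T^2$. Initially $|\xi-\xi_0|\le2\eps$. As long as $|\xi-\xi_0|\le3\eps$, we have
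$$
|\dot\xi|\le2\eps^{-1}|a(\xi)|=o(\eps).
$$
For small $\eps$, the point $\xi$ therefore stays within $3\eps$ of $\xi_0$ on any given bounded time interval. The claim follows.

\medskip
{\em Step 2: Traps.}
Consider a trap of $\Psi_{x_0}$, of level $h_0$. Let $A\subset\R^2$ be a thin closed tubular neighborhood of it. There are neighborhoods $Q$ of $x_0$ and $I$ of $h_0$ with the following property: for $x\in Q$ and $h\in I$, the set $A\cap\{\Psi_x=h\}$ is a single trap, disjoint from $\del A$.

Apply Lemma \ref{local} with $\Lambda=\{0\}$, $C=\del A$ and $D=\one_A$. The flux vanishes by \eqref{Pa}, so
$$
\int_A(f-PU^0)\,g(\Psi_x)\,dy=0\qquad\text{for a.e. }t>0,\ x\in Q,
$$
for all $g\in C^1_c(I)$. The invariant function $f-PU^0$ is a function of $\Psi_x$ on $A\cap\{\Psi_x\in I\}$. Hence it vanishes there. Countably many of these sets cover $\cT$. Together with Step 1, this proves (i).

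\medskip
{\em Step 3: The nonresonant case.}
By \eqref{hmf}, Lemma \ref{ergodic} applies at a.e. $x$. Thus $f=w(t,x)$ on $\cO$. Test functions independent of $v$ give
$$
\del_t\int f\,dv+\dv_x\int af\,dv=0,
$$
with initial value $\int U^0dv$. By (i) and \eqref{Pa},
$$
\int f\,dv=\theta w+\int_{\T^2\setminus\cO_x}U^0\,dv,\qquad \int af\,dv=\bar a\,w .
$$
This is \eqref{eff1}.

Since $\bar a\ne0$ a.e., almost every $x$ lies on a regular level of $\psi_0$. Each component of such a level is a closed curve or has infinite length in both directions. Let $r$ be the time of the flow of $\bar a$, and let $h=\psi_0$. In a flow box $dx=dr\,dh$. Using a countable cover by flow boxes, \eqref{eff1} becomes $\del_t(\theta w)+\del_rw=0$ on almost every level.

Put $d\tau=\theta\,dr$. Since $|\bar a|/M\le\theta\le1$, the variable $\tau$ is a locally bi-Lipschitz coordinate on each component, and it runs over a circle or over all of $\R$. Hence $w(t,\tau)=w^0(\tau-t)$, where $w^0$ is the value of $PU^0$ on $\cO_x$. This proves uniqueness, and (ii).

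\medskip
{\em Step 4: The resonant case.}
Suppose first that only $\pm e_1$ is resonant. For a.e. $x$ we have $\psi_0'(x_2)\ne0$, and then $\Psi_x$ is proper on the cylinder. Its regular levels therefore consist of traps and channels. Suppose next that $\psi_0$ is constant. Then $\Psi_x$ is a function on $\T^2$. Each component of a regular level is a circle, which is either contractible or of primitive homology class. In both cases $\cO$ is, up to a null set, the union of the channels of the resonant directions. It suffices to treat one direction, which we take to be $e_1$.

Fix rationals $s_1<s_2$. Let $x_0\in\Omega$ and $h_0\in\R$ satisfy $\bP(x_0,s_i)\ne h_0$ for $i=1,2$. By Lemma \ref{ham}(d), there are $S_i\in\cS(s_i)$ on which $\Psi_{x_0}\ne h_0$. Choose an open rectangle $Q\subset\Omega$ around $x_0$ and an interval $I$ around $h_0$ such that $\Psi_x\notin I$ on $S_1\cup S_2$ for $x\in Q$. Apply Lemma \ref{local} with
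$$
\Lambda=\Z e_1,\qquad C=S_1\cup S_2,\qquad D=\one_{L(S_2)}-\one_{L(S_1)} .
$$
A channel of level in $I$ and action $s$ is disjoint from both $S_i$. By Lemma \ref{ham}(a), $D=\one_{(s_1,s_2)}(s)$ on it.

The traps and stagnation points drop out of \eqref{loclaw}, by (i) and \eqref{Pa}. On the channels we use the coarea formula and \eqref{chan}. We obtain
$$
\del_t\int g(h)\sum_{s_1<s<s_2}Tw\;dh+\del_{x_1}\int g(h)\sum_{s_1<s<s_2}\sigma w\;dh=0\qquad\text{in }(0,\infty)\times Q,
$$
with the corresponding initial value. The sums run over the channels of level $h$.

This identity contains no derivative in $x_2$, and $g$ is arbitrary. Using a countable dense set of test functions of $(t,x_1)$, we find that \eqref{balance} holds on the section of $Q$ for almost every $(x_2,h)$ in the projection of $Q\times I$. Countably many sets $Q\times I$ cover all the admissible $(x_0,h_0)$, and there are countably many pairs $(s_1,s_2)$. So $(w,w^0)$ is balanced for a.e. $(x_2,h)$, and Proposition \ref{curves} gives \eqref{eff2}.

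On $\cG$ we have $ds\,dx_1=d\mu\,dh$. Hence \eqref{eff2} determines $w$ almost everywhere, and (iii) is proved.

\medskip
{\em Step 5: Conclusion.}
For $U^0\in C_c$ all limit points coincide, so the whole family converges. For general data we have
$$
\|u_\eps(t)\|_{L^2}\le\|U^0\|_{L^2(\R^2;C(\T^2))} .
$$
The convergence therefore extends by density, and (i)--(iii) pass to the limit in $L^2$.

Finally let $U^0=PU^0$. By truncation and cutoff in $x$, we may assume that $U^0$ is bounded and of compact support. Then $u_\eps^2$ solves \eqref{transport} with the invariant datum $(U^0)^2$. For invariant data, $f(t)$ is in every case the composition of the datum with a flow that does not depend on it. Hence $u_\eps^2$ two-scale converges to $f^2$. The supports are bounded on bounded time intervals, so the norms converge.
\end{proof}

\bigskip
\noindent
{\sc Examples.}

1. Let $a=a(v)$. Then $\psi_0$ is linear and \eqref{hmf} holds. In case (ii), $\theta$ is constant and $Pa=\bar a/\theta$ on $\cO$. In case (iii), $\bP$ does not depend on $x$ and the effective streamlines are the lines $s=\text{const}$. In both cases we recover \eqref{periodic}.

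2. Let $\bar a$ be arbitrary. For each $m\ne0$, only countably many level sets of $m\cdot\bar a$ have positive measure. So if $\xi\in\R^2$ lies outside a countable union of lines, the field $a+\xi$ satisfies \eqref{hmf} and falls under case (ii).

3. Let $a=(1+A\cos2\pi v_2,\ \beta(x_1)+A\cos2\pi v_1)$, where $\beta$ is bounded, analytic and nonconstant, and $A>\max(1,\sup|\beta|)$. The cell flow has vortices at every $x$. It has channels whenever $\beta(x_1)$ is rational, which happens on a dense set. These resonances leave no trace in the limit, which is given by \eqref{eff1}.

4. Let $a=(\cos2\pi v_2,\ \beta(x_1)\cos2\pi v_1)$ with $\beta$ bounded and $C^2$. Then $\bar a=0$ and $2\pi\Psi_x=\sin2\pi y_2-\beta(x_1)\sin2\pi y_1$. The channels are vertical where $|\beta|>1$. Where $|\beta|<1$, each level with $2\pi|h|<1-|\beta|$ has two horizontal channels per period, of opposite directions. When $|\beta(x_1)|$ increases through $1-2\pi|h|$, they merge. By \eqref{eff2}, the scalar arriving in one of them returns in the other. This reflection is absent from \eqref{periodic}.

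\section{Smooth fields and higher dimensions}
\label{limits}

\subsection{Counterexamples}
Let
$$
\rho(v)=1+\tfrac12\cos2\pi v .
$$
The planar example below uses the phase shift of \cite[Sec.~3.2]{JT}, and makes it act on the macroscopic speed. In the second example, the phase shifts produced by two successive resonances cancel for special values of $\eps$.

\begin{theorem}
\label{counter}
Consider the following bounded, nonvanishing fields, both of the form \eqref{exact}:
\begin{enumerate}[(a)]
\item in dimension two, $a=\big(\rho(v_2),\ b(x_1)\big)$, where $b\in C^\infty$ is supported in $[1,2]$ and $\int b=1$;
\item in dimension three, $a=\big(\rho(v_3),\ \rho(v_3)\cos x_1,\ \lambda\cos2\pi v_2\big)$, where $\lambda>0$ is small and fixed.
\end{enumerate}
In each case there is a datum $U^0=u^0(x)\in C_c^\infty$ for which $u_\eps$ has no limit in the sense of distributions as $\eps\to0$.
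\end{theorem}

Adding zero components to (b) gives an example in every dimension $d\ge3$.

\begin{proof}
Let $R(v)=\int_0^v\rho$ and $G=(1/\rho)\circ R^{-1}$. The function $G$ is smooth, $1$-periodic and nonconstant, and it has mean $1$. Hence
$$
\kappa(\Delta)=\int_0^1G(q)\,G(q+\Delta)\,dq
$$
is smooth and $1$-periodic, with mean $1$ and $\kappa(0)>1$.

Parametrize the characteristic $X$ starting at $x$ by $z=X_1$, and put $q=R(X_d/\eps)$. Then
$$
\frac{dt}{dz}=G(q),\qquad \frac{dq}{dz}=\frac{a_d}{\eps}.
$$
In both examples we shall find $q=R(x_d/\eps)+\Delta_\eps$, with $\Delta_\eps$ independent of $x_d$.

Take nonnegative $u^0\in C_c^\infty(\R^d)$ and $\eta\in C^\infty_c(\R)$, each of integral one, supported in $\{0<x_1<\frac12\}$ and in $(2\pi+\frac12,2\pi+1)$ respectively. The functions $u_\eps\,\eta(x_1)$ are supported in a fixed compact subset of $(0,\infty)\times\R^d$. So it suffices to show that
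$$
m_\eps=\int_0^\infty\!\!\int u_\eps\,\eta(x_1)\,dx\,dt
=\iint u^0(x)\,\eta(z)\,G\big(R(\tfrac{x_d}{\eps})+\Delta_\eps\big)\,dz\,dx
$$
has no limit. Averaging over the fast variable $v=x_d/\eps$, and using $dv=G(q)\,dq$ for $q=R(v)$, we get
\begin{equation}
\label{meps}
m_\eps=\iint u^0(x)\,\eta(z)\,\kappa(\Delta_\eps)\,dz\,dx+O(\eps).
\end{equation}

In case (a), $\Delta_\eps=\eps^{-1}\int_{x_1}^zb=1/\eps$. So $m_\eps=\kappa(1/\eps)+O(\eps)$, which has no limit.

In case (b), $X_2-\sin X_1$ is conserved. Hence
$$
\Delta_\eps=\lambda\operatorname{Re}\Big(e^{2\pi i(x_2-\sin x_1)/\eps}\,I_\eps(x_1,z)\Big),\qquad
I_\eps(x_1,z)=\frac1\eps\int_{x_1}^ze^{2\pi i\sin\zeta/\eps}\,d\zeta .
$$
With $J_0$ the Bessel function,
$$
I_\eps(x_1,z)=\frac{2\pi}{\eps}\,J_0\Big(\frac{2\pi}{\eps}\Big)+I_\eps(x_1,z-2\pi).
$$
On the support of the integrand in \eqref{meps} we have $0<x_1<z-2\pi<1$. An integration by parts then gives $|I_\eps(x_1,z-2\pi)|\le(\pi\cos1)^{-1}<1$.

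Fix $\lambda$ so small that $\kappa>1$ on $[-\lambda,\lambda]$. Let $\eps\to0$ with $2\pi/\eps$ running through the zeros of $J_0$. Then $|\Delta_\eps|\le\lambda$, and so $\liminf m_\eps>1$.

Now let $2\pi/\eps=\pi/4+j\pi$ with $j\to\infty$. Since $J_0(r)=\sqrt{2/(\pi r)}\cos(r-\pi/4)+O(r^{-3/2})$, we have $|I_\eps(x_1,z)|\to\infty$ uniformly. Averaging over $x_2/\eps$ in \eqref{meps} replaces $\kappa(\Delta_\eps)$, up to an error $O(\eps)$, by
$$
\int_0^1\kappa\big(\lambda|I_\eps|\cos2\pi\vartheta\big)\,d\vartheta=\sum_{n\in\Z}\hat\kappa_n\,J_0\big(2\pi n\lambda|I_\eps|\big)\longrightarrow\hat\kappa_0=1 .
$$
Along this sequence $m_\eps\to1$.
\end{proof}

Field (a) satisfies every hypothesis of Theorem \ref{main} except \eqref{hmf}. It allows us to locate the threshold of regularity exactly.

Let $(N_j)$ be a positive, nondecreasing, log-convex sequence. The associated Denjoy--Carleman class consists of the smooth functions that satisfy, on each compact set, bounds $|\del^\alpha F|\le C^{|\alpha|+1}|\alpha|!\,N_{|\alpha|}$. The choice $N_j=1$ gives the analytic functions. The class is \emph{quasi-analytic} if its only element vanishing to infinite order at some point is zero. If it is not quasi-analytic, it contains a function $b$ as in (a); see \cite[Thms 1.3.5 and 1.3.8]{Hormander}.

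\begin{corollary}
\label{iff}
Fix $d\ge2$ and a Denjoy--Carleman class. The following are equivalent.
\begin{enumerate}[(1)]
\item For every bounded field \eqref{exact} of the class and every $U^0\in L^2(\R^d;C(\T^d))$, the family $u_\eps$ has a two-scale limit.
\item For every such field and every $U^0=u^0(x)\in C_c^\infty$, the family $u_\eps$ has a weak limit.
\item The dimension is $d=2$ and the class is quasi-analytic.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{counter}. Assume (3). Each function $m\cdot\bar a$ belongs to the class. A smooth function vanishes to infinite order at almost every point of its zero set. So $m\cdot\bar a$ vanishes identically if its zero set has positive measure. This is \eqref{hmf}, and Theorem \ref{main} gives (1).
\end{proof}

\subsection{Fields with a fixed kernel}
For $d\ge3$, some hypothesis beyond regularity is therefore needed. For completeness we justify \eqref{periodic} under the hypothesis of \cite[Sec.~4.2]{JT}, required here only almost everywhere. This includes \cite[Thm 3.1]{JT} in every dimension, and the argument is a variant of the one given there.

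\begin{proposition}
\label{fixed}
Let $d\ge2$ and let $a$ be a bounded $C^1$ field of the form \eqref{exact}. Suppose that $K_x$ equals a fixed space $K$ for a.e. $x$. Then, for $U^0\in L^2(\R^d;C(\T^d))$, the family $u_\eps$ two-scale converges to the unique solution of \eqref{periodic}.
\end{proposition}

\begin{proof}
We may take $U^0\in C_c$. Let $\eta\in K$ be bounded. By continuity, $\dv_v(a\eta)=0$ for every $x$, and also $\dv_x(a\eta)=0$. Mollifying $a\eta$ in $v$, we see that $a_\eps(x)\eta(x/\eps)$ is divergence free. So $\eta(x/\eps)$ is invariant under the flow of $a_\eps$, and $u_\eps\,\eta(x/\eps)$ solves the transport equation.

To pass to the limit, approximate $\eta$ in $L^2(\T^d)$ by continuous functions. For any limit point $f$ we obtain
$$
\del_t\int f\eta\,dv+\dv_x\int(Pa)f\eta\,dv=0,
$$
with initial value $\int(PU^0)\eta\,dv$. Both $f$ and $(Pa)f$ take values in $K$, and bounded functions are dense in $K$. Hence \eqref{periodic} holds for a.e. $v$. The operator $P$ is a conditional expectation that does not depend on $x$. So, for a.e. $v$, the field $Pa(\cdot,v)$ is bounded, locally Lipschitz and divergence free. Uniqueness follows.
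\end{proof}

\section{Appendix I: Proof of Lemma \ref{ham}}

(a) The connected set $S'$ lies in one component of $\Sigma\setminus S$. That component is not bounded, for otherwise its complement would be a connected set that joins the two ends and avoids $S'$. Suppose $S'\subset U(S)$. The closed set $\Sigma\setminus U(S)$ is connected, contains the lower end, and avoids $S'$. So it is contained in the open set $L(S')$. The difference of these two sets is open, and it is nonempty because $\Sigma$ is connected. Thus $s_+(S)<s_-(S')$. The other case is symmetric.

It follows that any two members of $\cS(s)$ intersect. One member is the circle $\{y_2=s\}$. Therefore $\bP$ is finite, and
\begin{equation}
\label{minmax}
\underline\Psi(x,s):=\sup_{S\in\cS(s)}\ \min_S\Psi_x\ \le\ \bP(x,s).
\end{equation}

(b) Translation by $\delta e_2$ maps $\cS(s)$ onto $\cS(s+\delta)$. It changes $\Psi_x$ by at most $M|\delta|$, and by exactly $\psi_0'(x_2)$ when $\delta=1$. Changing $x_1$ alters only the periodic part of $\Psi_x$, and by a locally Lipschitz amount in the supremum norm. The assertions follow from \eqref{defH}.

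(c) A channel of action $s$ and level $h$ belongs to $\cS(s)$. So $\bP\le h\le\underline\Psi$ at $(x,s)$, and equality holds by \eqref{minmax}. The nearby channels form a $C^1$ family indexed by $(x,h)$. By the coarea formula $|\del_hs|=T$. The sign of $\del_hs$ is $\sigma$, because $a_1=\del_{y_2}\Psi_x$. Inverting $h\mapsto s$ gives (c).

(d) Let $x\in\Omega$ and let $h$ be a regular value of $\Psi_x$. The level set is a locally finite union of circles, and the actions of its channels form a discrete set. Suppose $s$ is not one of these actions. We construct $S\in\cS(s)$ on which $\Psi_x\ne h$.

The channels of level $h$ cut $\Sigma$ into open annuli, possibly unbounded. Let $W$ be the annulus corresponding to the interval between actions that contains $s$. The traps of level $h$ in $W$ bound closed discs. Each disc lies between two consecutive translates of a fixed channel, so the maximal discs form a locally finite disjoint family. Their complement $W'$ in $W$ is open and connected, and $\Psi_x\ne h$ on $W'$.

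There are channels $\gamma_\pm\subset W$, of levels different from $h$, whose actions satisfy $s(\gamma_-)<s<s(\gamma_+)$. Near a boundary circle of $W$ take a neighboring channel. At an unbounded end take a distant translate of a channel of level different from $h$. These curves cannot enter the discs, so they lie in $W'$. Let $S$ be their union with a path that joins them in $W'$. Then $S\in\cS(s)$ and $\Psi_x\neq h$ on $S$.

Since $S$ is connected, either $\bP(x,s)<h$ or $\underline\Psi(x,s)>h$. By \eqref{minmax}, $\bP(x,s)\ne h$ in both cases. This proves the first assertion of (d).

Together with (c), it also shows that no regular value lies strictly between $\underline\Psi(x,s)$ and $\bP(x,s)$. By Sard's theorem,
\begin{equation}
\label{equal}
\underline\Psi=\bP\qquad\text{on }\Omega\times\R .
\end{equation}
The second assertion follows from \eqref{defH} if $\bP(x,s)<h$, and from \eqref{equal} if $\bP(x,s)>h$.

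(e) The first assertion follows from (c). Let $x^*\notin\Omega$ be a limit of points $x\in\Omega$ on the same horizontal line. Then $\Psi_x\to\Psi_{x^*}$ uniformly on $\Sigma$, so \eqref{equal} holds at $x^*$ as well.

Suppose that $\bP(x^*,s)<\bP(x^*,s')$, and choose a regular value $h$ of $\Psi_{x^*}$ in between. There are separators $S$, $S'$ with $\Psi_{x^*}<h$ on $S$ and $\Psi_{x^*}>h$ on $S'$. The part of $\{\Psi_{x^*}=h\}$ lying between them is a finite union of circles, and it separates $S$ from $S'$. These circles cannot all be contractible. Hence there is a channel at $x^*$, contrary to $x^*\notin\Omega$.
\qed

\section{Appendix II: Proof of Lemma \ref{ergodic}}

Write $p=\nabla\psi_0(x)$ and $\Psi=\Psi_x$. The periodic field $ag$ is bounded and divergence free. So $ag=\nabla^\perp G$, where $G$ is Lipschitz on $\R^2$ and $G(y)-p'\cdot y$ is periodic for some $p'\in\R^2$. We have $\nabla G=g\nabla\Psi$ a.e. Hence $a\cdot\nabla G=0$, and by continuity $G$ is constant on every orbit.

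On an unbounded orbit, both $p\cdot y$ and $p'\cdot y$ are bounded. Since $p\ne0$, this forces $p'=cp$ for some $c\in\R$. Thus $F=G-c\Psi$ is periodic, Lipschitz, and constant on orbits.

We claim that $F$ has the same value on all unbounded orbits. Suppose that $F(\gamma_1)<F(\gamma_2)$ for two of them. Choose a smooth periodic approximation $\tilde F$ of $F$, and a regular value $\ell$ of $\tilde F$, such that $\tilde F<\ell$ on $\gamma_1$ and $\tilde F>\ell$ on $\gamma_2$. On the torus, $\{\tilde F=\ell\}$ is a finite union of disjoint circles.

Suppose one circle has homology class $n\ne0$. Its lifts confine $\gamma_1$ to a strip parallel to $n$. But $\gamma_1$ also lies in a strip orthogonal to $p$, and $p\cdot n\neq0$. So $\gamma_1$ is bounded, which is false.

Hence all the circles are contractible. Their lifts form a locally finite family of disjoint Jordan curves of bounded diameter. The common exterior of these curves is connected, it contains $\gamma_1$ and $\gamma_2$, and $\tilde F\ne\ell$ on it. This contradicts the choice of $\ell$, and the claim is proved.

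The gradient of a Lipschitz function vanishes a.e. on a level set. Therefore $(g-c)\nabla\Psi=0$ a.e. on $\cO_x$. Since $\nabla\Psi\neq0$ there, $g=c$ a.e. on $\cO_x$.
\qed

\end{document}
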